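\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,xspace,tcolorbox}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\globalprop}{\textsc{GlobalProp}\xspace}
\newcommand{\userprop}{\textsc{UserProp}\xspace}
\newcommand{\scaledUP}{\textsc{ScaledUserProp}\xspace}
\newcommand{\floorprop}{\textsc{FloorProp}\xspace}
\newcommand{\Capr}{\mathrm{Cap}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ME}{ME}
\DeclareMathOperator{\Ineq}{Ineq}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\PSP}{PSP}
\DeclareMathOperator{\clip}{clip}
\tcbset{size=small}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Fraud-Proofness on Subscription Platforms}
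\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subscription platform that pays the same amount for every stream can be defrauded with fake accounts. We ask how much of this equality must be given up to make fraud unprofitable. We classify all rules that satisfy the three manipulation-resistance axioms of Ghosh, Neoh, Teh and Tyrovolas. Among all fraud-proof rules, their \scaledUP minimizes worst-case inequality in pay-per-stream, for every profile of user activity and every convex index at once. We then prove a Cram\'er--Rao-type inequality showing that fraud-proofness forces unequal pay even in large random markets of honest users. For log-normal popularity and Dirichlet audiences, \scaledUP meets this bound up to an explicit factor that tends to one as popularity spreads out. The worst-paid artists can nevertheless be protected. We construct a fraud-proof and bribery-proof rule, \floorprop, whose maximum envy is arbitrarily close to one in markets where every rule satisfying all three axioms has arbitrarily large envy.
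\end{abstract}

\section{Introduction}

In 2023, Deezer announced a royalty model that counts at most $1{,}000$ streams per user, with the stated aim of preventing abuse \citep[see][]{bm25b}. Such a cap has an obvious benefit: a bot that plays music around the clock can no longer claim an outsized part of the royalty pool. It also has a cost. Some real people listen all day too, and the artists they like now earn less per stream than everyone else.

\citet{ghosh25} formalized this conflict. They call a revenue division rule \emph{fraud-proof} if a fake account never earns more than its subscription fee, and they define analogous axioms against bribing users and against splitting or merging artists. The usual pro-rata rule, \globalprop, pays all streams equally and is not fraud-proof. In fact, no fraud-proof rule keeps the ratio between the highest and lowest pay-per-stream bounded on all instances. As a compromise they propose \scaledUP, a capped version of pro-rata that satisfies all three axioms and is fairer than two competing rules in experiments.

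This leaves the design problem open. The impossibility result applies equally to all fraud-proof rules, so it does not help to choose among them, and experiments cannot exclude a much better rule. There is reason to expect one. \scaledUP discounts a user merely for listening a lot. A more refined rule could examine what she listens to, compare her with other users, and discount her only if she looks suspicious. Could it pay honest markets exactly pro-rata? If not, how fair can a fraud-proof rule be?

\subsection{Our Results}

We compare \scaledUP with \emph{all} fraud-proof rules. It is optimal in the worst case, and nearly optimal for the typical stream in a natural model of honest markets. For the worst-paid artist, it can be beaten by an unbounded factor. Table~\ref{tab:results} gives an overview.

In Section~\ref{sec:model}, we recall the axioms and let the permitted gain per account be any number $\kappa$. Our lower bounds hold for every $\kappa$, so they describe the whole trade-off between user-centric and pro-rata payment.

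In Section~\ref{sec:class}, we classify the rules that satisfy all three manipulation-resistance axioms, and we characterize \scaledUP among them. We also find the exact worst-case price of fraud-proofness for every profile of user activity. One rule is optimal for maximum envy and for all convex inequality indices simultaneously.

In Section~\ref{sec:honest}, we prove our main lower bound. In a large random market of honest users, the variance of pay-per-stream under any fraud-proof rule is bounded below in terms of a Fisher information (Theorem~\ref{thm:info}). The rule may know the distribution of the market and may run any detection algorithm on the listening data. For log-normal popularity and Dirichlet audiences, the bound nearly matches \scaledUP, and every fraud-proof rule that does as well must make nearly the same payments (Theorem~\ref{thm:standard}). This holds even when the suspicious profit of every coalition of artists is a negligible part of the revenue.

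In Section~\ref{sec:floor}, we give our main construction. \floorprop is exactly fraud-proof and bribery-proof on every instance, and it guarantees a minimum rate for the streams of every user who does not concentrate on underpaid artists (Theorem~\ref{thm:floor}). In sufficiently diverse markets it pays \emph{every} artist almost the pro-rata rate or more (Theorem~\ref{thm:separation}). It gives up Sybil-proofness, which we show to be necessary. Its constants are far from practical, and we view it as a possibility result.

Complete proofs follow the references.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Market & Fairness measure & \scaledUP is & Theorem\\
\midrule
Worst-case tastes & every convex index & exactly optimal & \ref{thm:worst}\\
Worst-case tastes & maximum envy & exactly optimal & \ref{thm:worst}\\
Standard random & variance of pay-per-stream & within a factor $1+\theta$ & \ref{thm:standard}\\
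Standard random & maximum envy & off by an unbounded factor & \ref{thm:separation}\\
\bottomrule
\end{tabular}
\caption{\scaledUP against the best fraud-proof rule. The explicit constant $\theta$ tends to $0$ as the spread of artist popularity grows.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is that of \citet{ghosh25}, from which we take the model, the axioms, maximum envy, suspicious profit and \scaledUP. \citet{alaei22} compare pro-rata and user-centric payment by the sets of artists they can sustain. \citet{bm25a} introduce click-fraud-proofness and use an additivity axiom to characterize a family of weighted indices, which includes an example with a fixed cap. \citet{bm25b} characterize larger additive families. \citet{yu26} studies equilibrium fraud under pro-rata and under its mixtures with user-centric payment. These papers do not optimize fairness over all fraud-proof rules.

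Section~\ref{sec:class} uses two classical ideas. Immunity to reallocation forces linearity through Cauchy's equation \citep{ju07}, and equalizing subject to caps is Lorenz optimal in claims problems \citep[see][]{thomson19}.

Our lower bound for honest markets adapts the fingerprinting method from differential privacy \citep{bun14,dwork15}, in the score-function form of \citet{cai23}, together with the argument behind the van Trees inequality \citep{gill95}. Our addition is the observation that on sparse listening data the fingerprinting statistic is essentially the income of a fake account. Capping makes the resulting inequality tight, which gives nearly sharp constants. The conclusion parallels the optimality of clipping among estimators of bounded influence \citep{hampel74}. For recent trade-offs between stability and accuracy in estimation, see \citet{chakraborty26} and \citet{iverson26}.

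Finally, \floorprop approximates a target on well-behaved inputs while having low sensitivity on all inputs. This is also the role of Lipschitz extensions in node privacy \citep{rs15,adenali26}. The gradual down-weighting of suspicious users is borrowed from filtering in robust statistics \citep{dk23}. Our setting differs in that the sensitivity must not exceed the subscription fee by even a constant factor.

\section{Model and Axioms}\label{sec:model}

An \emph{instance} $\I=(N,C,\mathbf w)$ has a set $N$ of $n$ users and a set $C=\{1,\dots,m\}$ of artists. The real number $w_{ij}\ge0$ counts the streams of artist $j$ by user $i$. User $i$ has \emph{activity} $t_i=\sum_j w_{ij}>0$ and \emph{taste} $q_{ij}=w_{ij}/t_i$. We call $\mathbf t=(t_i)_{i\in N}$ the \emph{activity profile}, and write $s_j=\sum_i w_{ij}$ and $T=\sum_i t_i$.

Each user pays a fee of $1$, of which a fixed share $\alpha\in(0,1]$ goes to the artists. A \emph{rule} $\phi$ assigns to every instance payments $\phi_\I(j)\ge0$ that sum to $\alpha n$. For $U\subseteq C$ we write $\phi_\I(U)=\sum_{j\in U}\phi_\I(j)$, and likewise for other vectors. Throughout, rules satisfy \emph{no free-ridership}: $s_j=0$ implies $\phi_\I(j)=0$. The rules we construct ignore the names of users and artists, but our lower bounds do not assume this.

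\subsection{Axioms for Preventing Strategic Manipulation}

\begin{definition}[Fraud-proofness and bribery-proofness]
Let $\kappa\ge\alpha$. A rule is \emph{$\kappa$-fraud-proof} if $\phi_{\I'}(U)-\phi_\I(U)\le\kappa$ for all $U\subseteq C$ whenever $\I'$ arises from $\I$ by adding one user. It is \emph{$\kappa$-bribery-proof} if the same holds whenever $\I'$ arises by changing the streams of one user. It is \emph{$\kappa$-resistant} if it has at least one of these two properties.
\end{definition}

For $\kappa=1$ we drop the prefix. These are the axioms of \citet{ghosh25}, since manipulations by several accounts can be carried out one account at a time.

\begin{definition}[Sybil-proofness]
A rule is \emph{Sybil-proof} if $\phi_\I(C\setminus C^*)=\phi_{\I'}(C'\setminus C^*)$ whenever $C^*\subseteq C\subseteq C'$, the instances $\I=(N,C,\mathbf w)$ and $\I'=(N,C',\mathbf w')$ have the same activity profile, and $w_{ij}=w'_{ij}$ for all $i\in N$ and $j\in C^*$.
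\end{definition}

\subsection{Fairness Axioms and Measures}

A rule is \emph{engagement monotone} if artist $j$ does not lose when all entries $w_{ij}$ weakly increase and all entries for other artists weakly decrease. It is \emph{Pigou-Dalton consistent} if $j$ does not lose when some streams of $j$ move from user $i$ to user $k$, provided that afterwards $i$ still streams $j$ at least as much as $k$ does.

The \emph{pay-per-stream} of an artist with $s_j>0$ is $p_j=\phi_\I(j)/s_j$. \globalprop is the rule with $p_j=\bar p:=\alpha n/T$ for all such artists. We measure departures from it by \emph{maximum envy} and by the \emph{convex indices}
\[
\ME(\phi,\I)=\frac{\max_j p_j}{\min_j p_j},
\qquad
\Ineq_\Psi(\phi,\I)=\sum_j\frac{s_j}{T}\,\Psi(p_j),
\]
where $\Psi:\mathbb R\to\mathbb R$ is convex and $j$ ranges over artists with $s_j>0$. The choice $\Psi(p)=(p-\bar p)^2$ gives the variance of pay across streams, which we call the \emph{dispersion} $\Disp(\phi,\I)$.

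\subsection{Capped Rules}

\begin{tcolorbox}[title={$\Capr_\kappa$, for $\kappa\ge\alpha$}]
Let $\gamma=\gamma_\kappa$ be the smallest solution of $\sum_i\min(\gamma t_i,\kappa)=\alpha n$. User $i$ has \emph{weight} $a^\kappa_i=\min(\gamma t_i,\kappa)$ and \emph{rate} $r_i=\min(\gamma,\kappa/t_i)$.
\tcblower
\[
\phi_\I(j)=\sum_{i\in N}a_i^\kappa q_{ij}=\sum_{i\in N}r_iw_{ij}.
\]
\end{tcolorbox}

Here $\Capr_1$ is \scaledUP and $\Capr_\alpha$ is the user-centric rule \userprop. As $\kappa\to\infty$ we recover \globalprop. Since $\gamma$ is minimal, some user has rate exactly $\gamma$. The case $\kappa=1$ of the following is due to \citet{ghosh25}.

\begin{proposition}\label{prop:cap}
$\Capr_\kappa$ is $\kappa$-fraud-proof, $\kappa$-bribery-proof, Sybil-proof and engagement monotone.
\end{proposition}

\section{\scaledUP: The Fairest Mechanism in the Worst Case}\label{sec:class}

We start by describing all rules that satisfy the three axioms. A rule is \emph{user-weighted} if $\phi_\I(j)=\sum_i a_i(\mathbf t)\,q_{ij}$, where the weights $a_i(\mathbf t)\ge0$ sum to $\alpha n$ and depend only on the activity profile.

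\begin{theorem}\label{thm:class}
A rule is Sybil-proof if and only if it is user-weighted. A user-weighted rule is $\kappa$-fraud-proof if and only if
\begin{equation}\label{eq:weights}
a_k(\mathbf t')+\sum_{i\ne k}\big(a_i(\mathbf t')-a_i(\mathbf t)\big)^+\le\kappa
\end{equation}
whenever $\mathbf t'$ extends $\mathbf t$ by one user $k$. It is $\kappa$-bribery-proof if and only if \eqref{eq:weights} holds whenever $\mathbf t'$ and $\mathbf t$ differ at most in coordinate $k$.
\end{theorem}

Thus a Sybil-proof rule cannot use what a user listens to when deciding how much she counts. When $\alpha=1$, the only fraud-proof choice is \userprop. In general there are many choices, and asking for equal pay where it is possible selects one. Call $\mathbf t$ \emph{$\kappa$-safe} if $\bar p\,t_i\le\kappa$ for all $i$.

\begin{theorem}\label{thm:unique}
$\Capr_\kappa$ is the only Sybil-proof, engagement monotone and $\kappa$-resistant rule that agrees with \globalprop on all instances with a $\kappa$-safe activity profile.
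\end{theorem}

Next we drop Sybil-proofness and fix only the activity profile.

\begin{theorem}\label{thm:worst}
Fix $\mathbf t$ and a convex function $\Psi$. Let $\phi$ range over all $\kappa$-resistant rules and $\I$ over all instances with activity profile $\mathbf t$. Then
\[
\min_\phi\sup_\I\Ineq_\Psi(\phi,\I)=\sum_i\frac{t_i}{T}\Psi(r_i),
\qquad
\min_\phi\sup_\I\ME(\phi,\I)=\max\Big(1,\frac{\gamma\, t_{\max}}{\kappa}\Big),
\]
and $\Capr_\kappa$ attains both minima. For strictly convex $\Psi$, no other Sybil-proof rule attains the first minimum for every $\mathbf t$.
\end{theorem}

Since $\gamma\ge\bar p$, the safe profiles are exactly those on which a $\kappa$-resistant rule can guarantee equal pay. One fairness axiom that \scaledUP fails is Pigou-Dalton consistency. This cannot be repaired while keeping the three manipulation-resistance axioms.

\begin{theorem}\label{thm:pd}
\globalprop is the only rule that is Sybil-proof and Pigou-Dalton consistent.
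\end{theorem}

\section{Honest Markets: The Limits of Fraud Detection}\label{sec:honest}

In the worst case of Theorem~\ref{thm:worst}, every user streams an artist whom nobody else streams. A platform may not care about fairness on an instance that looks so much like fraud. We now show that fraud-proofness is also costly when all users are honest and have broad, overlapping tastes.

Users belong to a fixed finite set $G$ of groups. Group $g$ has $\nu_gn$ users, each of activity $t_g$, where the $\nu_g$ are positive rationals. We choose units so that $\sum_g\nu_gt_g=\alpha$, that is, $\bar p=1$. Group $g$ then produces a share $\mu_g=\nu_gt_g/\alpha$ of all streams.

\begin{definition}[Random market]
Each artist $j$ has an \emph{appeal vector} $(W_{gj})_{g\in G}$. These are independent copies of a positive random vector $W$ with $\E W_g=\mu_g$. Each user in group $g$ independently draws $d$ artists, with replacement, from the distribution $\pi_{gj}=W_{gj}/\sum_lW_{gl}$. She gives $t_g/d$ streams to each draw.
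\end{definition}

Write $S=\sum_gW_g$ and $X=(\ln W_g)_{g}$. The market is \emph{regular} if $X$ has a positive $C^1$ density $h$, the \emph{scores} $\xi_g=-\partial_g\ln h(X)$ satisfy $\E[(1+S)\xi_g^2]<\infty$, and $\E W_g^{-c}<\infty$ for all $g$ and some $c>0$.

Let $\gamma$ and $r_g$ be the parameter and the rates of $\Capr_\kappa$, which do not depend on $n$. Define
\begin{equation}\label{eq:defs}
v=\sum_g\mu_g(r_g-1)^2,\qquad
b=\sum_g(\gamma-r_g)(\xi_g-\mu_g),\qquad
J=\E[S\,b^2].
\end{equation}
Here $v$ is the worst-case dispersion from Theorem~\ref{thm:worst}, and $J$ is a Fisher information of the appeal distribution in the direction of the capped groups. We assume that $v>0$, since otherwise $\Capr_\kappa$ already pays pro-rata.

\begin{theorem}\label{thm:info}
In every regular random market, every $\kappa$-resistant rule satisfies
\[
\E\,\Disp(\phi,\I)\ \ge\ \frac{v^2}{J}-o(1),
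\]
where $o(1)$ tends to $0$ as $m\to\infty$, uniformly over $n$ and $\phi$.
\end{theorem}

The reason is as follows. A rule that tracks pro-rata must pay an artist more when heavy users like that artist more. It learns this only from their streams, so it must reward those streams at close to the full rate. A heavy user is then worth more than $\kappa$ to the artists she plays, and so is a bot that behaves as she does.

The only fake account in the proof is distributed exactly like a real user. Any procedure that screens the listening data and then divides the revenue is itself a rule, so the bound applies to it. By Jensen's inequality, it also applies to randomized rules that are $\kappa$-resistant in expectation. Detection based on outside evidence that a bot cannot imitate is beyond the model.

We now evaluate the bound when popularity is heavy-tailed and independent of the composition of the audience.

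\begin{definition}[Standard market]
A random market is \emph{standard}, with parameters $\sigma,B>0$, if $W_g=Su_g$, where $\ln S$ is normal with mean $-\sigma^2/2$ and variance $\sigma^2$, and $(u_g)_g$ is an independent Dirichlet vector with parameters $(B\mu_g)_g$.
\end{definition}

\begin{theorem}\label{thm:standard}
Consider a standard market with $m\to\infty$ and $n/m\to\infty$. Let $\lambda=\sum_{g:\,r_g=\gamma}\mu_g$ be the share of streams that are not discounted, and put
\[
v_B=\frac{v}{B+1},\qquad \theta=\frac{1}{\lambda\sigma^2(B+1)}.
\]
\begin{enumerate}[(i)]
\item $\Capr_\kappa$ has expected dispersion $v_B+o(1)$.
\item Every $\kappa$-resistant rule has expected dispersion at least $v_B/(1+\theta)-o(1)$.
\item If a $\kappa$-resistant rule has expected dispersion at most $v_B+o(1)$, then its pay-per-stream $p_j$ and the pay-per-stream $p_j^*$ of $\Capr_\kappa$ satisfy
$\E\sum_j\frac{s_j}{T}(p_j-p_j^*)^2\le4\theta v_B+o(1)$.
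\end{enumerate}
\end{theorem}

For example, if $\sigma=2$, $B=9$ and $\lambda=1/2$, then \scaledUP is asymptotically within $5\%$ of the best fraud-proof rule.

These bounds do not depend on $d$, whereas the evidence of fraud fades as $d$ grows. Following \citet{ghosh25}, define the \emph{potentially suspicious profit} of $U\subseteq C$ as $\PSP(U)=\max_{V\subseteq N}\big(\psi_\I(U)-\psi_{\I-V}(U)-|V|\big)$, where $\psi$ is \globalprop and $\I-V$ omits the users in $V$.

\begin{proposition}\label{prop:psp}
Let $\alpha<1$ and $\Lambda=t_{\max}/t_{\min}$. There are $B_0,c>0$, depending only on $\alpha$ and the groups, such that in the setting of Theorem~\ref{thm:standard} with $B\ge B_0$, with probability tending to $1$,
\[
\max_{U\subseteq C}\PSP(U)\le\big(\Lambda e^{-cd}+o(1)\big)\,n.
\]
\end{proposition}

\section{\floorprop: A Minimum Pay-per-Stream}\label{sec:floor}

Dispersion concerns the typical stream, while maximum envy concerns the extreme artists. Under \scaledUP, an artist heard only by very active users earns a small fraction of the pro-rata rate. If such artists are rare, raising them to a floor costs little.

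The difficulty is that a bot can then collect the floor on each of its streams. We could ignore users who concentrate on underpaid artists. However, a bot can change which artists are underpaid, and hence which \emph{other} users are ignored. This indirect effect can be as large as the direct one. We therefore filter in rounds, with thresholds so gradual that each round shrinks the remaining influence of any account by a constant factor.

Let $\alpha<1$. The rule has three parameters: a floor $\ell\in(0,1]$ relative to the pro-rata rate, an accuracy $\eps\in(0,1-\alpha]$, and an activity bound $R\ge1$. Put
\[
\delta=\frac{\eps}{8},\qquad K=\Big\lceil\log_4\frac{4R}{\eps}\Big\rceil,\qquad
\omega=\frac K\eps,\qquad \eta_k=\big(\delta e^{-\omega/\delta}\big)^k,\qquad \eta=\eta_K .
\]
Thus $\ln(1/\eta)=O(\eps^{-2}\log^2(2R/\eps))$, independently of $n$ and $m$. Let $\clip$ denote truncation to $[0,1]$, with the conventions $\ln0=-\infty$ and $\ln(c/0)=+\infty$ for $c>0$.

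\begin{tcolorbox}[title=\floorprop]
Artists without streams are paid $0$ and are otherwise ignored. Let $x_j$ be the payment to $j$ under $\Capr_{1-\eps}$. Start from $y_i^0=\ell a_i^R$, and write $Y_j^k=\sum_iy_i^kq_{ij}$. For $k=1,\dots,K$, compute
\begin{align*}
f_j^k&=\clip\Big(\omega\ln\frac{Y_j^{k-1}}{x_j}+K-k+1\Big) &&\text{(flag of artist $j$)},\\
L_i^k&=\sum_jq_{ij}f_j^k &&\text{(flagged share of user $i$)},\\
y_i^k&=y_i^{k-1}\cdot\clip\Big(\frac\delta\omega\ln\frac{\delta\eta_{k-1}}{L_i^k}\Big) &&\text{(remaining weight of user $i$)}.
\end{align*}
\tcblower
\[
z_j=\max(x_j,Y_j^K),\qquad \phi_\I(j)=\frac{z_j}{\sum_lz_l}\times\alpha n .
\]
\end{tcolorbox}

Besides computing two capped rules, \floorprop makes $O(K)$ passes over the data. Call artist $j$ \emph{underpaid} if $x_j<e^\eps\ell\bar p\,s_j$. Call a user \emph{ordinary} if at most an $\eta$ fraction of her streams go to underpaid artists. Let $s_j^\circ$ be the number of streams of $j$ by ordinary users.

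\begin{theorem}\label{thm:floor}
\floorprop is fraud-proof and bribery-proof. On every instance with an $R$-safe activity profile, every artist $j$ receives
\[
(1-\eps)\max\big(x_j,\ \ell\bar p\,s_j^\circ\big)\ \le\ \phi_\I(j)\ \le\ \max\big(x_j,\ \ell\bar p\,s_j\big).
\]
\end{theorem}

The bound $R$ is needed only for the payment guarantee. Fake and bribed users may stream without limit. We now return to standard markets, in which the pro-rata rate is $1$.

\begin{theorem}\label{thm:separation}
Fix $\alpha<1$, the groups, $\sigma$, and $0<\eps<\min(1-\alpha,1/5)$. Run \floorprop with $\ell=e^{-2\eps}$ and $R=\max(1,t_{\max})$. For all sufficiently large $B$ and $d$, the following hold in the standard market with probability tending to $1$, as first $n\to\infty$ and then $m\to\infty$.
\begin{enumerate}[(i)]
\item Under \floorprop, every artist has pay-per-stream between $1-5\eps$ and $\gamma_{1-\eps}$.
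\item Under every Sybil-proof and fraud-proof rule, some artist has pay-per-stream at most $(1+\eps)/t_{\max}$.
\end{enumerate}
Consequently, for every $M>1$ there are a standard market and parameters for which, in the same limit, \floorprop has maximum envy at most $1+1/M$, while every Sybil-proof and fraud-proof rule has maximum envy at least $M$.
\end{theorem}

\section{Conclusion}

The unequal pay produced by \scaledUP has two different causes. Its worst-case inequality, and nearly all of its dispersion in standard markets with small $\theta$, are forced by fraud-proofness alone. Its very low pay for a few artists in diverse markets is forced only when Sybil-proofness is required as well.

Two questions remain. The threshold $\eta$ of \floorprop is quasi-polynomially small in $R$, and a practical rule would need it to be of order $1/R$. Also, Theorem~\ref{thm:info} applies to all regular markets, but we have shown it to be nearly tight only for standard ones. We do not know the best fraud-proof rule for a general appeal distribution.

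\newpage
\appendix
\begin{center}\LARGE\bf Appendix\end{center}

\section{Omitted Proofs from Section~\ref{sec:model}}

\subsection{Proof of Proposition~\ref{prop:cap}}

Call $\I'$ a \emph{neighbor} of $\I$ if it arises by adding or changing one user. We treat the old and new versions of a changed user as two different users, and give weight $0$ to a user in an instance from which she is absent. With this convention, tastes are fixed and only weights change.

\begin{lemma}\label{lem:weights}
If $a$ and $a'$ are the weights of $\Capr_\kappa$ on $\I$ and on a neighbor $\I'$, then $\sum_i(a_i'-a_i)^+\le\kappa$ and $\sum_i|a_i'-a_i|\le2\kappa$.
\end{lemma}

\begin{proof}
The weights of the common users all move in the same direction as $\gamma$. If they weakly decrease, only the new user gains weight, and she gains at most $\kappa$. Suppose they weakly increase. After an addition, no weight falls, so the total increase is $\alpha\le\kappa$. After a change, the total increase equals the weight lost by the old version, which is at most $\kappa$. In all cases the total decrease is at most the total increase.
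\end{proof}

\paragraph{$\Capr_\kappa$ resists manipulation.}
A set $U$ gains $\sum_i(a_i'-a_i)q_i(U)\le\kappa$. Sybil-proofness holds because the rates depend only on $\mathbf t$.

\paragraph{$\Capr_\kappa$ is engagement monotone.}
Raising any activity weakly lowers $\gamma$, and hence all rates. Deleting streams of other artists therefore weakly raises all rates, which does not hurt $j$. Adding streams of $j$ weakly lowers the payment of every other artist, which again does not hurt $j$. \qed

\section{Omitted Proofs from Section~\ref{sec:class}}

The \emph{private instance} $\I_{\mathbf t}$ has one artist per user, and user $i$ gives all $t_i$ of her streams to her own artist, also denoted $i$.

\begin{lemma}\label{lem:private}
A $\kappa$-resistant rule pays each artist at most $\kappa$ on $\I_{\mathbf t}$. In particular, a $\kappa$-resistant user-weighted rule has all weights at most $\kappa$.
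\end{lemma}

\begin{proof}
If $n=1$, the payment is $\alpha\le\kappa$. Otherwise, remove user $i$ or redirect her streams to another artist, according to which property the rule has. Artist $i$ then receives $0$, and undoing the modification gains at most $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\paragraph{Sybil-proof rules are exactly the user-weighted rules.}
A user-weighted rule is clearly Sybil-proof. Conversely, fix $\mathbf t$. Sybil-proofness with $C^*=\{j\}$, together with the fixed total $\alpha n$, shows that the payment to $j$ is a function $F_j(\mathbf x)$ of the column $\mathbf x=(w_{ij})_i$ alone, where $\mathbf 0\le\mathbf x\le\mathbf t$. No free-ridership gives $F_j(\mathbf 0)=0$. Hence, for distinct artists $j,k,l$ and nonnegative $\mathbf x,\mathbf y$ with $\mathbf x+\mathbf y\le\mathbf t$,
\[
F_j(\mathbf x)+F_k(\mathbf y)+F_l(\mathbf t-\mathbf x-\mathbf y)=\alpha n.
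\]
Comparing $(\mathbf x,\mathbf 0)$ with $(\mathbf 0,\mathbf x)$ shows that all $F_j$ equal one function $F$. Comparing $(\mathbf x,\mathbf y)$ with $(\mathbf x+\mathbf y,\mathbf 0)$ shows that $F$ is additive. A nonnegative additive function on a box is monotone and homogeneous under rational scalars, so it is linear. Thus $F(\mathbf x)=\sum_ia_ix_i/t_i$ with $a_i\ge0$ and $\sum_ia_i=F(\mathbf t)=\alpha n$.

\paragraph{The conditions on the weights.}
Since $0\le q_i(U)\le1$, the gain of a set $U$ is at most the left side of \eqref{eq:weights}. This value is attained with two artists and $U=\{1\}$. Let the new version of $k$, and every other user whose weight rises, stream only artist $1$. Let all remaining users, including the old version of $k$ if there is one, stream only artist $2$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}

On a safe profile $\gamma=\bar p$, so $\Capr_\kappa$ has all the stated properties by Proposition~\ref{prop:cap}.

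Let $\phi$ have them too. It is user-weighted, with weights at most $\kappa$. Engagement monotonicity on private instances shows that raising $t_k$ cannot raise $a_i$ for any $i\ne k$.

Given $\mathbf t$ with parameter $\gamma$, put $t'_i=\min(t_i,\kappa/\gamma)$. Then $\gamma t'_i=a_i^\kappa(\mathbf t)$, and these numbers sum to $\alpha n$. So $\mathbf t'$ has pro-rata rate $\gamma$ and is safe, which gives $a(\mathbf t')=a^\kappa(\mathbf t)$. Now restore the lowered activities one at a time. The user being restored already has weight $\kappa$, so her weight cannot rise. No other weight can rise either. As the total is fixed, nothing changes. Hence $a(\mathbf t)=a^\kappa(\mathbf t)$. \qed

\subsection{Proof of Theorem~\ref{thm:worst}}

\paragraph{Upper bounds.}
Under $\Capr_\kappa$, $p_j=\sum_i(w_{ij}/s_j)r_i$ is an average of rates. Jensen's inequality bounds $\Ineq_\Psi$ as claimed. All rates lie between $\min(\gamma,\kappa/t_{\max})$ and $\gamma$, which bounds $\ME$.

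\paragraph{Lower bounds.}
Let $p_i$ be the pay-per-stream of a $\kappa$-resistant rule on $\I_{\mathbf t}$. Then $p_i\le\kappa/t_i$ by Lemma~\ref{lem:private}, and $\sum_it_i(p_i-r_i)=0$. With $\Psi'$ denoting the right derivative,
\[
\sum_it_i\big(\Psi(p_i)-\Psi(r_i)\big)\ge\sum_it_i\big(\Psi'(r_i)-\Psi'(\gamma)\big)(p_i-r_i)\ge0.
\]
Indeed, a term with $r_i=\gamma$ vanishes. In any other term $p_i\le\kappa/t_i=r_i<\gamma$, so both factors are nonpositive. For strictly convex $\Psi$, equality forces $p_i=r_i$ for all $i$, and this determines the weights of a Sybil-proof rule.

For maximum envy, let $p^*=\max_ip_i$. Then $\alpha n\le\sum_i\min(p^*t_i,\kappa)$, so $p^*\ge\gamma$. Also $\min_ip_i\le\kappa/t_{\max}$. \qed

\subsection{Proof of Theorem~\ref{thm:pd}}

\globalprop has both properties. Let $\phi$ have both, and write $\rho_i(\mathbf t)=a_i(\mathbf t)/t_i$. Fix $\mathbf t$ and users $i\ne k$. Let $\mathbf t^\tau$ be the profile obtained by moving $\tau$ units of activity from $i$ to $k$.

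Take small $0\le\tau<\tau'$. At $\mathbf t^\tau$, consider an artist whose only streams are $2(\tau'-\tau)$ streams by $i$, and move half of them to $k$. Then do the same at $\mathbf t^{\tau'}$ with the roles of $i$ and $k$ exchanged. Pigou-Dalton consistency gives
\[
\rho_i(\mathbf t^{\tau'})+\rho_k(\mathbf t^{\tau'})\ge2\rho_i(\mathbf t^\tau),
\qquad
\rho_i(\mathbf t^{\tau})+\rho_k(\mathbf t^{\tau})\ge2\rho_k(\mathbf t^{\tau'}).
\]
The rates are bounded near $\mathbf t$, so along some strictly decreasing sequence $\tau_l\to0$ the pair $(\rho_i,\rho_k)$ converges to some $(A,A')$. Applying the two inequalities to consecutive terms gives $A=A'$. Applying them with $\tau=0$ gives $A\ge\rho_i(\mathbf t)$ and $\rho_i(\mathbf t)+\rho_k(\mathbf t)\ge2A$. Hence $\rho_k(\mathbf t)\ge\rho_i(\mathbf t)$. Since $i$ and $k$ were arbitrary, all rates are equal. \qed

\section{Omitted Proofs from Section~\ref{sec:honest}}

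Write $\mathbf X=(X_{gj})$ for the log-appeals of all artists, and $X_j$, $\xi_{gj}$, $b_j$ for the copies of $X$, $\xi_g$, $b$ that belong to artist $j$. Put $\overline W_g=\frac1m\sum_jW_{gj}$ and $\pi_g^*=\max_j\pi_{gj}$. Since $W_g$ is integrable, $\overline W_g\to\mu_g$ almost surely and in $L^1$, and $\max_jW_{gj}/m\to0$ almost surely. Hence $\E\pi_g^*\to0$.

Let $\zeta_g=\gamma-r_g\ge0$ and $\bar\zeta=\sum_g\mu_g\zeta_g$. As $\sum_g\mu_gr_g=1$, we have $\zeta_g-\bar\zeta=1-r_g$. Write $\phi^*$ for $\Capr_\kappa$. Then
\begin{equation}\label{eq:means}
\E[s_j\mid\mathbf X]=T\sum_g\mu_g\pi_{gj},
\qquad
\E[\phi^*_\I(j)\mid\mathbf X]=T\sum_g\mu_gr_g\pi_{gj}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:info}}

Let $F_j(\mathbf X)=\E[\phi_\I(j)-\phi^*_\I(j)\mid\mathbf X]$. This is a polynomial in the $\pi_{gl}$, so it is smooth and bounded, with bounded derivatives. Also $\sum_jF_j=0$. The first lemma says that no resistant rule responds to the tastes of a capped group noticeably more than $\phi^*$ does.

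\begin{lemma}\label{lem:div}
If $\zeta_g>0$, then $\sum_j\partial F_j/\partial X_{gj}\le2\kappa d^2n\,\pi_g^*$.
\end{lemma}

\begin{proof}
All expectations here are conditional on $\mathbf X$. For a user $i$ in group $g$, let $c_{ij}$ count her draws of artist $j$. Her sequence of draws has probability $\prod_j\pi_{gj}^{c_{ij}}$, whose logarithmic derivative in $X_{gj}$ is $c_{ij}-d\pi_{gj}$. Therefore
\begin{equation}\label{eq:score}
\sum_j\frac{\partial\,\E\phi_\I(j)}{\partial X_{gj}}
=\sum_{i\text{ in }g}\E\sum_j\phi_\I(j)\,(c_{ij}-d\pi_{gj}).
\end{equation}
Form $\I^i$ by removing user $i$ if $\phi$ is $\kappa$-fraud-proof, and otherwise by replacing her streams with a fixed vector. Then $\I^i$ is independent of $c_{ij}-d\pi_{gj}$, which has mean zero. So in the $i$th term of \eqref{eq:score} we may replace $\phi_\I(j)$ by $D_j=\phi_\I(j)-\phi_{\I^i}(j)$.

Resistance gives $\sum_jD_j^+\le\kappa$. Since $\sum_jD_j\ge0$, the negative parts also sum to at most $\kappa$. Hence
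\[
\sum_jD_j(c_{ij}-d\pi_{gj})\le\kappa\max_jc_{ij}+\kappa d\pi_g^*.
\]
Now $\max_jc_{ij}$ is at most $1$ plus the number of pairs of equal draws, so its mean is at most $1+\binom d2\pi_g^*$. Thus \eqref{eq:score} is at most $\kappa\nu_gn(1+d^2\pi_g^*)$.

Since $\zeta_g>0$, we have $t_gr_g=\kappa$, and so $T\mu_gr_g=\kappa\nu_gn$. By \eqref{eq:means}, the same sum for $\phi^*$ equals $\kappa\nu_gn\sum_j\pi_{gj}(1-\pi_{gj})\ge\kappa\nu_gn(1-\pi_g^*)$. Subtracting proves the lemma.
\end{proof}

\begin{lemma}\label{lem:limit}
If $\E|W_gf(X)|<\infty$, then $\mu_g\,\E\sum_j\pi_{gj}f(X_j)\to\E[W_gf(X)]$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By symmetry, the left side is $\E[W_{g1}f(X_1)\,\mu_g/\overline W_g]$, and $\mu_g/\overline W_g\to1$ almost surely. It remains to check uniform integrability. We have $1/\overline W_g\le2/A$, where $A$ is the average of $W_{g2},\dots,W_{gm}$ and is independent of $X_1$. For $m-1\ge2/c$, the AM--GM inequality and Lyapunov's inequality give
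\[
\E A^{-2}\le\big(\E W_g^{-2/(m-1)}\big)^{m-1}\le\big(\E W_g^{-c}\big)^{2/c}.
\]
The product of a fixed integrable variable with an independent $L^2$-bounded sequence is uniformly integrable.
\end{proof}

\paragraph{Integration by parts.}
If a $C^1$ function on a Euclidean space and one of its partial derivatives are both integrable, then that derivative has integral zero. Applied to $F_j(\mathbf X)\prod_lh(X_l)$ and to $e^{X_{g'}}h(X)$, this gives
\[
\E[F_j\,\xi_{gj}]=\E\frac{\partial F_j}{\partial X_{gj}},
\qquad
\E[W_{g'}\xi_g]=\mu_g\mathbf 1_{g=g'}.
\]
The first identity, $\sum_jF_j=0$, and Lemma~\ref{lem:div} yield
\begin{equation}\label{eq:key}
\frac1T\,\E\sum_j\big(\phi_\I(j)-\phi^*_\I(j)\big)b_j
=\frac1T\sum_g\zeta_g\,\E\sum_j\frac{\partial F_j}{\partial X_{gj}}
\le\frac{2\kappa d^2}{\alpha}\sum_g\zeta_g\,\E\pi_g^*=o(1).
\end{equation}
The second yields $\E[W_gb]=\mu_g(\zeta_g-\bar\zeta)=\mu_g(1-r_g)$. By \eqref{eq:means} and Lemma~\ref{lem:limit},
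\begin{equation}\label{eq:caplimit}
\frac1T\,\E\sum_j\big(s_j-\phi^*_\I(j)\big)b_j\to\sum_g(1-r_g)\E[W_gb]=v,
\qquad
\frac1T\,\E\sum_js_jb_j^2\to J.
\end{equation}

\paragraph{The bound.}
For random vectors indexed by artists, define $\langle \mathbf y,\mathbf y'\rangle=\E\sum_{j:\,s_j>0}\frac{s_j}{T}y_jy'_j$, with associated norm $\|\cdot\|$. Artists without streams are paid nothing, so \eqref{eq:key} and \eqref{eq:caplimit} give
\begin{equation}\label{eq:inner}
\langle\mathbf 1-\mathbf p,\mathbf b\rangle\ge v-o(1),\qquad\|\mathbf b\|^2=J+o(1).
\end{equation}
The error terms depend on neither $n$ nor $\phi$. Moreover $J>0$, because $\sum_g(1-r_g)\E[W_gb]=v>0$. Since $\E\Disp(\phi,\I)=\|\mathbf 1-\mathbf p\|^2$, the Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:standard}}

The Dirichlet vector has mean $\mu$ and covariances $(\mu_g\mathbf 1_{g=g'}-\mu_g\mu_{g'})/(B+1)$. Hence $Z=\sum_g\zeta_gu_g$ has mean $\bar\zeta$ and variance $v_B$.

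\paragraph{(i)}
Let $s_{gj}$ count the streams of $j$ by group $g$. Then $(s_{gj}/T)_j$ is $\mu_g$ times the empirical distribution of $d\nu_gn$ draws from $\pi_g$. Consequently,
\begin{equation}\label{eq:empirical}
\E\sum_j\Big|\frac{s_{gj}}T-\frac{W_{gj}}m\Big|
\le\mu_g\sqrt{\frac{m}{d\nu_gn}}+\E|\overline W_g-\mu_g|\to0.
\end{equation}
Let $\Phi(\mathbf y)=\big(\sum_g(r_g-1)y_g\big)^2/\sum_gy_g$, with $\Phi(\mathbf 0)=0$. This function is homogeneous of degree one and Lipschitz on the nonnegative orthant. We have $\Disp(\phi^*,\I)=\sum_j\Phi\big((s_{gj}/T)_g\big)$. By \eqref{eq:empirical}, its mean tends to $\E\Phi(W)=\E[S(Z-\bar\zeta)^2]=v_B$.

\paragraph{(ii)}
Changing variables from $(\ln S,u)$ to $X$ gives
\[
h(X)\ \propto\ \exp\Big(-\frac{(\ln S+\sigma^2/2)^2}{2\sigma^2}\Big)\prod_gu_g^{B\mu_g},
\qquad S=\sum_ge^{X_g},\quad u_g=\frac{e^{X_g}}S.
\]
Since $\partial_g\ln S=u_g$, the scores are
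\[
\xi_g=(B+1+\xi_0)u_g-B\mu_g,\qquad\text{where}\quad\xi_0=\frac{\ln S-\sigma^2/2}{\sigma^2}.
\]
In particular the market is regular, with any $c<B\min_g\mu_g$. Substituting in \eqref{eq:defs} gives $b=(B+1)(Z-\bar\zeta)+Z\xi_0$.

Weighting the probability measure by $S$ makes $\ln S$ normal with mean $\sigma^2/2$ and variance $\sigma^2$. So $\E[S\xi_0]=0$ and $\E[S\xi_0^2]=\sigma^{-2}$. By independence of $S$ and $Z$,
\[
J=(B+1)v+\sigma^{-2}\,\E Z^2.
\]
Put $H=\sum_g\mu_g\zeta_g^2$. Jensen's inequality gives $\E Z^2\le H$. The groups with $\zeta_g>0$ have total share $1-\lambda$, so Cauchy--Schwarz gives $\bar\zeta^2\le(1-\lambda)H$. Thus $v=H-\bar\zeta^2\ge\lambda H$. It follows that $J\le(B+1)(1+\theta)v$, and Theorem~\ref{thm:info} proves (ii).

\paragraph{(iii)}
Let $\hat{\mathbf b}=\mathbf b/(B+1)$. By \eqref{eq:inner} and the bound on $J$,
\[
\|\mathbf 1-\mathbf p-\hat{\mathbf b}\|^2\le v_B-2v_B+(1+\theta)v_B+o(1)=\theta v_B+o(1).
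\]
By (i), the same holds for $\mathbf p^*$. Now apply the triangle inequality. \qed

\subsection{Proof of Proposition~\ref{prop:psp}}

Fix $U$, and let $P=s(U)/T$. Removing all users gives a nonpositive profit. For $V\subsetneq N$, let $T'$ be the number of streams in $\I-V$, and $P'$ the share of them that go to $U$. Then $T'(P-P')=\sum_{i\in V}t_i(q_i(U)-P)$ and $T'\ge(n-|V|)t_{\min}$. The profit associated with $V$ is therefore
\[
\alpha(n-|V|)(P-P')-|V|(1-\alpha P)
\le\sum_{i\in V}\Big(\Lambda\big(q_i(U)-P\big)^+-(1-\alpha)\Big).
\]
With $c_0=(1-\alpha)/(2\Lambda)$, we obtain $\PSP(U)\le\Lambda\,|\{i:q_i(U)>P+2c_0\}|$.

By \eqref{eq:empirical} and the law of large numbers, the total variation distance between $\pi_g$ and $(s_j/T)_j$ tends in probability to
\[
\tfrac12\,\E|u_g/\mu_g-1|\le\tfrac12\big(\mu_g(B+1)\big)^{-1/2}.
\]
Choose $B_0$ to make this less than $c_0$ for all $g$. Then, with probability tending to $1$, for every $U$ each user counted above has $q_i(U)>\pi_g(U)+c_0$, where $g$ is her group.

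Given $\mathbf X$ and $U$, the latter events are independent across users. By Hoeffding's inequality, each has probability at most $e^{-2c_0^2d}$. By the same inequality, more than $ne^{-2c_0^2d}+\sqrt{nm}$ of them occur with probability at most $e^{-2m}$. A union bound over the $2^m$ sets $U$ finishes the proof, with $c=2c_0^2$. \qed

\section{Omitted Proofs from Section~\ref{sec:floor}}

\subsection{Proof of Theorem~\ref{thm:floor}}

Let $\chi_i^k\in[0,1]$ be the clipped factor in the definition, so that $y_i^k=\chi_i^ky_i^{k-1}$. Set $f_j^0=L_i^0=1$, and let $A_k=\{j:f_j^k=1\}$. Both $y_i^k$ and $Y_j^k$ are nonincreasing in $k$. The definitions therefore give, for $1\le k\le K$:
\begin{enumerate}[(a)]
\item If $0<f_j^k<1$, then $j\in A_{k-1}$ and $0<Y_j^{k-1}<x_j$.
\item If $\chi_i^k>0$, then $L_i^k<\delta\eta_{k-1}$. If $\chi_i^k<1$, then $L_i^k>\eta_k$.
\item If $Y_j^K>x_j$, then $j\in A_K$.
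\end{enumerate}
For (a) with $k\ge2$, note that the argument of $\clip$ in $f_j^{k-1}$ exceeds the one in $f_j^k$ by at least $1$.

\paragraph{\floorprop is fraud-proof and bribery-proof.}
Let $\I'$ be a neighbor of $\I$, with the conventions of Lemma~\ref{lem:weights}. We may assume that $\I$ has a user, since otherwise the gain is at most $\alpha$. We ignore artists streamed in neither instance.

Interpolate the weights $a_i^{1-\eps}$ and $y_i^0$ linearly, from their values in $\I$ at time $0$ to their values in $\I'$ at time $1$. At each time put $x_j=\sum_ia_i^{1-\eps}q_{ij}$ and $Q=\sum_jx_j$. Define all other quantities by the formulas of the rule, with $Q$ in place of $\alpha n$. A dot denotes the derivative in time. Then $\dot Q\in\{0,\alpha\}$, and Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:input}
\sum_j(\dot x_j)^+\le1-\eps,\qquad
\sum_j(\dot x_j)^-\le1-\eps-\dot Q,\qquad
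\sum_i|\dot y_i^0|\le2R,
\end{equation}
where $u^-=\max(-u,0)$.

On $(0,1)$ all $x_j$ are positive, so $f,L,\chi,y,Y,z$ and $\phi$ are locally Lipschitz. The $y_i^k$ are also continuous at the endpoints, by induction on $k$. For a user absent at an endpoint, this follows from $0\le y_i^k\le y_i^0\to0$. For a user who is present, it follows because every artist she streams has $x_j>0$ there. So the payments move continuously from $\phi_\I$ to $\phi_{\I'}$, and it suffices to show that $\sum_j(\dot\phi(j))^+\le1$ almost everywhere.

Fix a time at which all these functions are differentiable. A function with values in $[0,1]$ has derivative zero there if its value is $0$ or $1$. Define
\[
M_k=\sum_i|\dot y_i^k|\max(L_i^k,\eta_k).
\]
Then $M_0\le2R$. Since $q_i(A_k)\le L_i^k$, we have
\begin{equation}\label{eq:M}
\sum_{j\in A_k}|\dot Y_j^k|\le M_k,\qquad\eta_k\sum_i|\dot y_i^k|\le M_k.
\end{equation}

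\begin{lemma}\label{lem:contract}
$M_k\le2\delta M_{k-1}+2\delta$ for $1\le k\le K$. Consequently, $M_K\le\eps$.
\end{lemma}

\begin{proof}
If $\dot f_j^k\ne0$, then $0<f_j^k<1$. By (a), $j\in A_{k-1}$ and
\[
Y_j^{k-1}|\dot f_j^k|
=\omega\Big|\dot Y_j^{k-1}-\frac{Y_j^{k-1}}{x_j}\dot x_j\Big|
\le\omega\big(|\dot Y_j^{k-1}|+|\dot x_j|\big).
\]
Summing over $j$ and using \eqref{eq:input} and \eqref{eq:M},
\begin{equation}\label{eq:load}
\sum_iy_i^{k-1}|\dot L_i^k|\le\sum_jY_j^{k-1}|\dot f_j^k|\le\omega(M_{k-1}+2).
\end{equation}
Next, (b) and $\eta_k\le\delta\eta_{k-1}$ give $\chi_i^k\max(L_i^k,\eta_k)\le\delta\eta_{k-1}$. If $\dot\chi_i^k\ne0$, then $0<\chi_i^k<1$, so $L_i^k>\eta_k$ and $\dot\chi_i^k=-(\delta/\omega)\dot L_i^k/L_i^k$. The product rule now gives
\[
|\dot y_i^k|\max(L_i^k,\eta_k)
\le\delta\eta_{k-1}|\dot y_i^{k-1}|+\frac\delta\omega\,y_i^{k-1}|\dot L_i^k|.
\]
Summing over $i$ and using \eqref{eq:M} and \eqref{eq:load} yields $M_k\le\delta M_{k-1}+\delta(M_{k-1}+2)$. Finally, $2\delta=\eps/4\le1/4$, so
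\[
M_K\le4^{-K}\cdot2R+\frac{2\delta}{1-2\delta}\le\frac\eps2+\frac\eps3\le\eps.\qedhere
\]
\end{proof}

If $Y_j^K\le x_j$, the nonnegative function $z_j-x_j$ vanishes, so $\dot z_j=\dot x_j$. Otherwise $\dot z_j=\dot Y_j^K$, and $j\in A_K$ by (c). By \eqref{eq:input}, \eqref{eq:M} and Lemma~\ref{lem:contract},
\[
P_+:=\sum_j(\dot z_j)^+\le1,\qquad P_-:=\sum_j(\dot z_j)^-\le1-\dot Q.
\]
The payments are $\phi(j)=\beta z_j$, where $\beta=Q/\sum_lz_l\le1$. Differentiating $\beta\sum_lz_l=Q$ gives $\dot\beta\sum_lz_l=\dot Q-\beta P_++\beta P_-$. Hence
\[
\sum_j\big(\dot\phi(j)\big)^+
\le\beta P_++\big(\dot Q-\beta P_++\beta P_-\big)^+
=\max\big(\beta P_+,\ \dot Q+\beta P_-\big)\le1,
\]
as required.

\paragraph{\floorprop pays the floor.}
By (c) and then (b),
\[
\sum_j(z_j-x_j)\le\sum_{j\in A_K}Y_j^K\le\sum_iy_i^KL_i^K\le\delta\sum_iy_i^0\le\delta\alpha n.
\]
So $(1-\eps)z_j\le\phi_\I(j)\le z_j$. On an $R$-safe profile, $y_i^0=\ell\bar p\,t_i$. Thus $Y_j^k\le\ell\bar p\,s_j$ for all $k$, which proves the upper bound.

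If $j$ is not underpaid, then $Y_j^{k-1}\le e^{-\eps}x_j$, so $f_j^k=0$ for all $k\ge1$. An ordinary user therefore has $L_i^k\le\eta\le\eta_k$ in every round, and keeps her full weight by (b). Hence $Y_j^K\ge\ell\bar p\,s_j^\circ$, which proves the lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:separation}}

For fixed $\mathbf X$, as $n\to\infty$ the share of group $g$ in the streams of artist $j$ converges almost surely to a number proportional to $\mu_g\pi_{gj}$, and hence to $(\mu_g/\overline W_g)u_{gj}$. Since $\overline W_g\to\mu_g$,
\begin{equation}\label{eq:audience}
\lim_{n\to\infty}\frac{s_{gj}}{s_j}=(1+o(1))\,u_{gj}
\qquad\text{as $m\to\infty$, uniformly in $j$, almost surely.}
\end{equation}

\paragraph{(i)}
The activity profile is $R$-safe. The upper bound follows from Theorem~\ref{thm:floor}, because $x_j\le\gamma_{1-\eps}s_j$ and $\gamma_{1-\eps}\ge1$.

For the lower bound, let $r_g$ be the rates of $\Capr_{1-\eps}$, and let $\mathcal O$ be the set of artists with $\sum_gr_gu_{gj}<e^{-\eps/2}$. An artist is underpaid when $\sum_gr_gs_{gj}/s_j<e^{-\eps}$. By \eqref{eq:audience}, all underpaid artists lie in $\mathcal O$ with probability tending to $1$.

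The variable $\sum_gr_gu_g$ has mean $1$ and variance $O(1/B)$, so $\Pr[j\in\mathcal O]\to0$ as $B\to\infty$. As $m\to\infty$, $\pi_g(\mathcal O)$ converges almost surely to a number at most $\Pr[j\in\mathcal O]/\mu_g$. Since $\eta$ depends only on $\eps$ and $R$, for large $B$ we have $\pi_g(\mathcal O)\le\eta/2$ for all $g$, with probability tending to $1$.

Fix such an $\mathbf X$, and condition on one particular draw of a user being artist $j$. Her other $d-1$ draws remain independent. For large $d$, Hoeffding's inequality shows that more than $\eta d$ of her draws lie in $\mathcal O$ with probability at most $\eps$. By the law of large numbers, as $n\to\infty$, each of the $m$ artists eventually receives at least a $1-2\eps$ fraction of its streams from users with $q_i(\mathcal O)\le\eta$. These users are ordinary. Theorem~\ref{thm:floor} gives
\[
p_j\ge(1-\eps)e^{-2\eps}(1-2\eps)\ge1-5\eps.
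\]

\paragraph{(ii)}
By Theorem~\ref{thm:class} and Lemma~\ref{lem:private}, every Sybil-proof and fraud-proof rule has $p_j\le\sum_g(s_{gj}/s_j)/t_g$. The Dirichlet distribution has full support, so $\sum_gu_g/t_g<(1+\eps/2)/t_{\max}$ with positive probability. Some artist has this property with probability tending to $1$, and \eqref{eq:audience} gives the claim.

\paragraph{Maximum envy.}
Choose an admissible $\eps$ so small that $(1-\eps)^2\ge\alpha$ and $(1-\eps)(1-5\eps)\ge1/(1+1/M)$. Take two groups. The first has activity $2M$ and is small enough that $\nu_1\le\eps$ and $\mu_1\le\eps$. The second then has activity $t_2=\alpha(1-\mu_1)/(1-\nu_1)$.

At the rate $1/(1-\mu_1)$, each user of the second group has weight $\alpha/(1-\nu_1)\le1-\eps$, and these weights alone sum to $\alpha n$. Hence $\gamma_{1-\eps}\le1/(1-\mu_1)\le1/(1-\eps)$. By (i), the maximum envy of \floorprop is at most $1+1/M$. Every rule pays some artist at least $1$ per stream. So by (ii), every Sybil-proof and fraud-proof rule has maximum envy at least $2M/(1+\eps)\ge M$. \qed

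\end{document}
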